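\documentclass[a4paper,12pt]{article}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}

\title{Cycle covers of length $14m/9$ in bridgeless cubic graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem*{restatemain}{Theorem~\ref{thm:main}}
\newtheorem*{restatefactor}{Theorem~\ref{thm:factor}}
\newtheorem*{restateshort}{Theorem~\ref{thm:short}}

\begin{document}

\maketitle

\begin{abstract}
We prove that every bridgeless cubic graph with $m$ edges can be covered by
three cycles of total length at most $14/9\cdot m\approx 1.556m$. This improves
the bound $1.6m$ of Candráková and Lukoťka and the later bound
$212/135\cdot m\approx 1.570m$ of Lukoťka. The constant $14/9$ was known for
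graphs without $5$-circuits, and as a consequence of the Fan--Raspaud
Conjecture. For the proof we show that every bridgeless cubic graph has a
$2$-factor that meets all $3$-edge-cuts and in which each $5$-circuit is joined
by two edges to another circuit. We also obtain a cover of length at most
$(10/7+g/105)\cdot m$, where $g$ is the average, over all edges, of the length
of a shortest circuit through the edge.
\end{abstract}

\section{Introduction}

A \emph{cycle} is a graph with all degrees even, and a \emph{circuit} is a
connected $2$-regular graph. A family of cycles of a graph $G$ whose union
contains every edge is a \emph{cycle cover} of $G$. Such a family exists exactly
when $G$ is bridgeless. Its \emph{length} is the total number of edges of its
members. The central problem about this parameter is due to Alon and
Tarsi~\cite{AT}.

\begin{conjecture}[Short Cycle Cover Conjecture]\label{conj:scc}
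A bridgeless graph with $m$ edges has a cycle cover of length at most
$7/5\cdot m$.
\end{conjecture}

The Petersen graph shows that $7/5$ cannot be lowered. Jamshy and
Tarsi~\cite{JT} derived the Cycle Double Cover Conjecture from
Conjecture~\ref{conj:scc}. The former was recently proved by OpenAI
(see~\cite{Oum}), while the latter remains open. Weaker bounds follow from open
conjectures on perfect matchings. Fan and Raspaud~\cite{FR} showed that the
Fulkerson Conjecture gives $22/15\cdot m$. Máčajová, Raspaud, Tarsi, and
Zhu~\cite{MRTZ} obtained $14/9\cdot m$ for cubic graphs with a Fano-flow on four
lines. That all bridgeless cubic graphs have such a flow is equivalent to the
Fan--Raspaud Conjecture, which asks for three perfect matchings with no common
edge.

Without further assumptions, the best constant for general graphs is $5/3$
\cite{AT,BJJ}; see Song and Zhu~\cite{SZ} for a lower-order improvement and for
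graphs of minimum degree three. For cubic graphs, Kaiser et al.~\cite{KKLNS}
proved the bound $34/21\cdot m$. Candráková and Lukoťka~\cite{CL} improved it to
$1.6m$, and they reached $14/9\cdot m$ for graphs without $5$-circuits. The best
previous bound known to us is that of Lukoťka~\cite{L}: it is
$212/135\cdot m$ in general and $47/30\cdot m$ for cyclically
$4$-edge-connected cubic graphs.

In \cite{CL} and~\cite{L}, everything above $14/9\cdot m$ is caused by the
$5$-circuits of a chosen $2$-factor. We remove this loss completely.

\begin{restatemain}
Every bridgeless cubic graph with $m$ edges has a cover by three cycles of
length at most $14/9\cdot m$.
\end{restatemain}

The proof builds two covers from one $2$-factor and averages their lengths. This
scheme is taken from Kaiser et al.~\cite{KKLNS}, Fan~\cite{Fan}, and Candráková
and Lukoťka~\cite{CL}. It was Lukoťka~\cite{L} who discovered that $5$-circuits
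meeting other $5$-circuits cause no loss, provided that some of them are handled
in pairs. The remaining $5$-circuits were controlled in~\cite{L} only by bounding
their number. We exclude them all, by extending a theorem of Kardoš, Máčajová,
and Zerafa~\cite{KMZ} so that it respects $3$-edge-cuts.

\begin{restatefactor}
Every bridgeless cubic graph $G$ has a $2$-factor $F$ such that $G/F$ is
$5$-odd-edge-connected and each $5$-circuit of $F$ is joined by at least two
edges to one other circuit of $F$.
\end{restatefactor}

We also replace the case analysis of~\cite{L} by a contraction argument and a
parity count, so no result of~\cite{CL} or~\cite{L} is needed.

We do not prove Conjecture~\ref{conj:scc} for cubic graphs, and we have no
constant below $14/9$ that is valid for all of them. We can go further when most
edges lie on short circuits. Let $g(e)$ denote the length of a shortest circuit
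containing the edge $e$.

\begin{restateshort}
Every bridgeless cubic graph $G$ with $m$ edges has a cycle cover of length at
most $10/7\cdot m+1/105\cdot\sum_{e\in E(G)}g(e)$.
\end{restateshort}

This is below $14/9\cdot m$ if the average of $g(e)$ is less than $40/3$, and it
is at most $1.5m$ if the average is at most $7.5$.

\section{Choosing the $2$-factor}

Graphs may have parallel edges, and loops created by contractions are kept.
For $X\subseteq V(G)$, the \emph{cut} $\delta(X)$ consists of the edges with
exactly one end in $X$. A cut with $k$ edges is a \emph{$k$-cut}. A graph is
\emph{$5$-odd-edge-connected} if it has no $1$-cut and no $3$-cut. Contracting
edges preserves this property.

If $G$ is cubic and $M$ is a perfect matching, then both $|\delta(X)|$ and
$|M\cap\delta(X)|$ have the parity of $|X|$. If $F$ is the $2$-factor
complementary to $M$, then the cuts of $G/F$ are the cuts of $G$ contained in
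$M$. Hence, for bridgeless $G$, the graph $G/F$ is $5$-odd-edge-connected if and
only if $M$ has exactly one edge in every $3$-cut.

\begin{theorem}\label{thm:factor}
Every bridgeless cubic graph $G$ has a $2$-factor $F$ such that
\begin{enumerate}
\item $G/F$ is $5$-odd-edge-connected,
\item each $5$-circuit of $F$ is joined by at least two edges to one other
circuit of $F$.
\end{enumerate}
\end{theorem}

We start from the following result. It is the main theorem of~\cite{KMZ},
applied to the set of edges outside the given circuits.

\begin{theorem}[Kardoš, Máčajová, and Zerafa \cite{KMZ}]\label{thm:kmz}
Let $G$ be a bridgeless cubic graph, let $e$ be an edge of $G$, and let
$\mathcal D$ be a family of vertex-disjoint odd circuits of $G$. Then some
perfect matching of $G$ contains $e$ and an edge of every member of $\mathcal D$.
\end{theorem}

\subsection{Reduction along $3$-cuts}

For circuits of length $5$ we can control the $3$-cuts at the same time.

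\begin{lemma}\label{lem:match}
Let $G$ be a bridgeless cubic graph, let $e$ be an edge of $G$, and let
$\mathcal D$ be a family of vertex-disjoint $5$-circuits of $G$. Then $G$ has a
perfect matching $M$ that contains $e$, an edge of every member of $\mathcal D$,
and exactly one edge of every $3$-cut.
\end{lemma}

\begin{proof}
We use induction on $|V(G)|$. If every $3$-cut has a side consisting of one
vertex, Theorem~\ref{thm:kmz} gives the matching. Otherwise let $\delta(X)$ be a
$3$-cut such that both $X$ and $Y=V(G)\setminus X$ have at least three vertices.
We name the sides so that $e$ has an end in $X$.

Let $G_X$ arise from $G$ by deleting the edges inside $Y$ and identifying $Y$ to
a single vertex, and define $G_Y$ symmetrically. Both are bridgeless cubic graphs
smaller than $G$. A circuit with vertices on both sides uses exactly two edges of
$\delta(X)$, so $\mathcal D$ has at most one such member. Therefore the members
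of $\mathcal D$ with at least four vertices in $X$ become a family
$\mathcal D_X$ of vertex-disjoint $5$-circuits of $G_X$, with the same edges as
before. We define $\mathcal D_Y$ in the same way.

By induction, $G_X$ has a matching $M_X$ as in the lemma for $e$ and
$\mathcal D_X$. It contains a unique edge $f$ of $\delta(X)$. Again by induction,
$G_Y$ has such a matching $M_Y$ for $f$ and $\mathcal D_Y$. Then $M=M_X\cup M_Y$
is a perfect matching of $G$ containing $e$.

Let $\delta(W)$ be any $3$-cut of $G$. The sets $X$, $W$, and $V(G)\setminus W$
have odd size. After replacing $W$ by its complement if necessary, $|X\cap W|$ is
odd, and then so is $|X\cup W|$. Let $E_0$ be the set of edges between
$X\setminus W$ and $W\setminus X$. Every $N\subseteq E(G)$ satisfies
\[
|N\cap\delta(X)|+|N\cap\delta(W)|
=|N\cap\delta(X\cap W)|+|N\cap\delta(X\cup W)|+2|N\cap E_0|.
\]
Take $N=E(G)$. The left side is $6$, and the two cuts on the right are odd and
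are not bridges. So both are $3$-cuts, and $E_0=\emptyset$. Moreover,
$\delta(X\cap W)$ is a cut of $G_X$ and $\delta(X\cup W)=\delta(Y\setminus W)$ is
a cut of $G_Y$, so $M$ meets each of them once. Taking $N=M$ now gives
$|M\cap\delta(W)|=1$.

Finally, suppose that some $D\in\mathcal D$ has no edge in $M$. Then $D$ has at
most three vertices on each side, so one side, say $X$, contains exactly two
vertices of $D$. Let $P$ be the set of these two vertices. They are consecutive
on $D$, and the two edges of $D$ in $\delta(X)$ also lie in $\delta(P)$. The third
edge of $\delta(X)$ is $f\in M$. The set $\delta(P)$ has at most two further
edges, and they belong to $M$ because $M$ covers $P$ and avoids $D$. Consequently
$\delta(X\setminus P)=\delta(X)\mathbin{\triangle}\delta(P)$ has at most three
edges, all in $M$. Since $|X\setminus P|$ is odd and $G$ is bridgeless, this is a
$3$-cut contained in $M$, which contradicts the previous paragraph.
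\end{proof}

\subsection{Proof of Theorem~\ref{thm:factor}}

\begin{proof}[Proof of Theorem~\ref{thm:factor}]
Let $\mathcal D$ be a maximal family of vertex-disjoint $5$-circuits of $G$. Take
$M$ from Lemma~\ref{lem:match} and let $F$ be the complementary $2$-factor. Then
$G/F$ is $5$-odd-edge-connected.

Let $K$ be a $5$-circuit of $F$. It has no chord, since otherwise $\delta(V(K))$
would be a $1$-cut or a $3$-cut of $G/F$. By maximality, $K$ shares a vertex with
some $D\in\mathcal D$. The circuit $D$ has one or two edges in $M$. Deleting them
from $D$ leaves one or two paths of $F$, at least one of which lies in $K$. If
all of these paths lay in $K$, an edge of $M\cap E(D)$ would be a chord of $K$.
So there are two paths, and the second lies in another circuit $K'$ of $F$. The
two edges of $M\cap E(D)$ join $K$ to $K'$.
\end{proof}

\section{Constructing the covers}

\begin{theorem}\label{thm:main}
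Every bridgeless cubic graph with $m$ edges has a cover by three cycles of length
at most $14/9\cdot m$.
\end{theorem}

Throughout this section $G$ is a bridgeless cubic graph with $n$ vertices and
$m=3n/2$ edges. We must find a cover of length at most $2n+n/3$. We divide the
$2$-factor from Theorem~\ref{thm:factor} into blocks and construct two covers.
For each cover we bound the excess over $2n$ by a sum over the blocks. A convex
combination of the two bounds then gives the theorem.

\subsection{Flows and blocks}

By a \emph{flow} we mean a $\mathbb Z_2\times\mathbb Z_2$-flow. Edges of value
$0$ are its \emph{zeros}. In a nowhere-zero flow, each of the three values occurs
at a vertex $v$ a number of times congruent to the degree of $v$ modulo $2$,
where loops count twice. A \emph{join} of $G$ is the edge set of a spanning
subgraph in which all degrees are $1$ or $3$. Its complement is a cycle. All our
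covers come from the following standard construction.

\begin{lemma}\label{lem:cover}
Let $Z$ be the set of zeros of a flow $\varphi$ on $G$ and let $J$ be a join.
Then $G$ has three cycles of total length
\[
m+|J|+2|Z|-4|J\cap Z|
\]
that cover every edge outside $J\cap Z$.
\end{lemma}

\begin{proof}
For each of the three non-zero values $a$, the edges $e$ with
$\varphi(e)\notin\{0,a\}$ form a cycle. Take its symmetric difference with the
cycle $E(G)\setminus J$. An edge outside $Z$ lies in two of the three resulting
cycles if it is in $J$, and in one otherwise. An edge of $Z$ lies in none of them
if it is in $J$, and in all three otherwise.
\end{proof}

We use three known results on flows. To \emph{split off} two edges at a vertex
$v$ is to detach them from $v$ and attach them to a new vertex of degree $2$.

\begin{theorem}[Jaeger \cite{Jaeger}]\label{thm:jaeger}
Every $5$-odd-edge-connected graph has a nowhere-zero flow.
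\end{theorem}

\begin{theorem}[Zhang \cite{Zhang}; see also \cite{KKLNS}]\label{thm:zhang}
Let $H$ be a simple $5$-odd-edge-connected graph, let $v$ be a vertex of degree
$4$ or $6$, and fix a cyclic order of the edges at $v$. Then two consecutive
edges can be split off at $v$ so that the resulting graph is
$5$-odd-edge-connected.
\end{theorem}

\begin{theorem}[Fan \cite{Fan}]\label{thm:fan}
Let $C$ be a circuit of length $\ell\le 19$ in a graph $H$. If $H/C$ has a
nowhere-zero flow, then $H$ has a flow with no zeros outside $C$ and fewer than
$\ell/4$ zeros on $C$.
\end{theorem}

The case $\ell=4$ of Theorem~\ref{thm:fan} is due to Catlin~\cite{Catlin}. Song
and Zhu~\cite{SZ} gave a short proof for all $\ell$, directly in terms of
$\mathbb Z_2\times\mathbb Z_2$-flows. Put $z(\ell)=0$ for $\ell\le4$, $z(\ell)=1$
for $5\le\ell\le 8$, and $z(\ell)=\lfloor\ell/4\rfloor$ for $\ell\ge9$.

\begin{lemma}\label{lem:extend}
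Let $C$ be a circuit of length $\ell$ in a graph $H$, and let $\varphi$ be a flow
on $H/C$. Then $H$ has a flow with at most $z(\ell)$ zeros on $C$ whose zeros
outside $C$ are exactly those of $\varphi$.
\end{lemma}

\begin{proof}
For $\ell\le8$, delete the zeros of $\varphi$ from $H$ and apply
Theorem~\ref{thm:fan}. For $\ell\ge9$, extend $\varphi$ to a flow on $H$ in any
way. Some value occurs at most $\lfloor\ell/4\rfloor$ times on $C$, and we add
this value to every edge of $C$.
\end{proof}

Fix a $2$-factor $F$ as in Theorem~\ref{thm:factor} and let $M$ be the
complementary perfect matching. As $G/F$ is $5$-odd-edge-connected, $F$ has no
triangle. Choose a maximal family of disjoint \emph{pairs} $\{K,K'\}$, where $K$
and $K'$ are $5$-circuits of $F$ joined by at least two edges. In each pair fix
two such edges and call them its \emph{first} and \emph{second link}. A
$5$-circuit of $F$ that is in no pair is \emph{single}. By
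Theorem~\ref{thm:factor} and the maximality of the family,
\begin{equation}\label{eq:single}
\begin{minipage}{0.82\textwidth}
every single $5$-circuit is joined by two edges to a circuit of $F$ that is not a
single $5$-circuit.
\end{minipage}
\end{equation}

A \emph{block} is either a pair or a circuit of $F$ that belongs to no pair. We
write $|Q|$ for the number of vertices of a block $Q$, so that $\sum_Q|Q|=n$. We
assign two numbers $a(Q)$ and $b(Q)$ to each block.

\begin{center}
\begin{tabular}{lccc}
block $Q$ & $|Q|$ & $a(Q)$ & $b(Q)$\\\hline
$2$-circuit & $2$ & $0$ & $1$\\
$4$-circuit & $4$ & $0$ & $2$\\
single $5$-circuit & $5$ & $0$ & $5/2$\\
pair & $10$ & $1$ & $4$\\
$6$-circuit & $6$ & $1$ & $2$\\
$\ell$-circuit, $\ell\ge7$ odd & $\ell$ & $z(\ell)$ & $5/2$\\
$\ell$-circuit, $\ell\ge8$ even & $\ell$ & $z(\ell)$ & $3$
\end{tabular}
\end{center}

Every block satisfies
\begin{equation}\label{eq:block}
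a(Q)+b(Q)\le |Q|/2.
\end{equation}
Indeed, equality holds in the first five rows. For $\ell=7,8,9,10,11$ the left
side equals $7/2$, $4$, $9/2$, $5$, $9/2$, respectively. For $\ell\ge12$ it is at
most $\ell/4+3\le\ell/2$.

\subsection{The first cover}

Here the join is $M$, and all zeros lie in $F$.

\begin{lemma}\label{lem:first}
The graph $G$ has a cover by three cycles of length at most $2n+2\sum_Q a(Q)$.
\end{lemma}

\begin{proof}
We contract a sequence of circuits in two phases. In the first phase we contract
every circuit of $F$ of length other than $5$, and one circuit from each pair.

In the second phase we process the remaining circuits of $F$ one at a time,
first those that belong to pairs and then the single ones. Let $K$ be the circuit
being processed. No edge incident with a vertex of $K$ has been contracted so
far. By the definition of a pair or by~\eqref{eq:single}, two edges of $M$ join
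$K$ to a circuit that has already been contracted. In the current graph they join
two distinct vertices of $K$ to a common vertex outside $K$. Together with the
shorter path of $K$ between these two vertices, they form a circuit of length $3$
or $4$, which we contract. The remaining edges of $K$ now form a circuit of
length $4$ or $3$, and we contract it as well.

The final graph is a contraction of $G/F$, so it has a nowhere-zero flow by
Theorem~\ref{thm:jaeger}. We undo the contractions in reverse order, applying
Lemma~\ref{lem:extend} each time. All circuits contracted in the second phase
have length at most $4$, so they receive no zeros. A circuit of length $\ell$
from the first phase receives at most $z(\ell)$ zeros. We obtain a flow on $G$
whose set of zeros $Z$ lies in $F$ and satisfies $|Z|\le\sum_Q a(Q)$.
Lemma~\ref{lem:cover} with $J=M$ gives a cover of length
$m+n/2+2|Z|=2n+2|Z|$.
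\end{proof}

\subsection{The second cover}

This time all zeros lie in $M$, and we use a new flow, unrelated to the one
above.

\begin{lemma}\label{lem:second}
The graph $G$ has a cover by three cycles of length at most $2n+\sum_Q b(Q)$.
\end{lemma}

\begin{proof}
Let $H$ be obtained from $G/F$ by contracting the links of all pairs. Its
vertices are the blocks, and its edges are the edges of $M$ other than links. A
circuit of length $\ell$ has degree $\ell$ in $H$. A pair has degree $6$, with
three edge ends on each of its two circuits. The graph $H$ is
$5$-odd-edge-connected.

\medskip\noindent\emph{Three forests.}
Subdivide every edge of $H$ twice. The result is simple and
$5$-odd-edge-connected. At each vertex that represents a $6$-circuit of $F$,
apply Theorem~\ref{thm:zhang} twice, using the cyclic order given by that
circuit. Number the six edges so that the first splitting takes $\{1,2\}$. The
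other four are then divided into $\{3,4\},\{5,6\}$ or into $\{4,5\},\{3,6\}$.
Apply Theorem~\ref{thm:jaeger} after all the splittings. This gives a
nowhere-zero flow on $H$ such that
\begin{equation}\label{eq:hex}
\begin{minipage}{0.82\textwidth}
the vertices of each $6$-circuit of $F$ can be partitioned into three sets
$\{u,v\}$, where $u$ and $v$ are at odd distance on the circuit and their edges
in $M$ have the same value.
\end{minipage}
\end{equation}

From each of the three value classes of this flow, delete the edges of circuits
of $H$, including loops, until no circuit is left. We obtain three edge-disjoint
forests $A_1,A_2,A_3$ in $H$. Let $d_i(Q)$ be the degree of the block $Q$ in
$A_i$. Deleting a circuit preserves parities, so $d_i(Q)\equiv|Q|\pmod 2$. Put
$t_i(Q)=1$ if $d_i(Q)>0$, and $t_i(Q)=0$ otherwise. Since $A_i$ is a forest,
\begin{equation}\label{eq:forest}
\sum_Q d_i(Q)=2|A_i|\le 2\sum_Q t_i(Q).
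\end{equation}

If $Q=\{K,K'\}$ is a pair, then $d_i(Q)$ is even, so the numbers of ends of $A_i$
on $K$ and on $K'$ have the same parity. Put $p_i(Q)=1$ if they are even, and
$p_i(Q)=0$ if they are odd. For all other blocks put $p_i(Q)=0$.

Let $R_i$ consist of $A_i$ and the first link of each pair with $p_i(Q)=1$. Let
$S_i$ consist of $A_i$ and the second link of each such pair. On every circuit
$K$ of $F$, each of $R_i$ and $S_i$ has a number of ends congruent to $|K|$
modulo $2$. Moreover, $R_i\cap S_j=\emptyset$ whenever $i\ne j$.

\medskip\noindent\emph{Flows and joins.}
We use the following elementary fact. Given an even set of vertices on a circuit,
exactly two sets of edges of the circuit have odd degree precisely at these
vertices, and they are complementary.

The set $M\setminus R_i$ has an even number of ends on every circuit of $F$, so
adding edges of $F$ completes it to a cycle $C_i$. The indicator functions of $F$
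and $C_i$ are the two coordinates of a flow on $G$ whose set of zeros is $R_i$.

Next we complete $S_j$ to a join $J_j$ by adding edges of $F$. On a circuit $K$
we need an edge set with odd degree precisely at the vertices that are not ends
of $S_j$. The number of these vertices is even, so there are two choices. Each
end of $S_j$ on $K$ gets degree $3$ in the join for exactly one choice, and all
other vertices get degree $1$. We take the choice with fewer vertices of degree
$3$. Thus, if $S_j$ has $k$ ends on $K$, then at most $\lfloor k/2\rfloor$
vertices of $K$ have degree $3$ in $J_j$.

Let $h_j(Q)$ be the number of vertices of $Q$ that have degree $3$ in $J_j$, and
put
\[
s_j(Q)=d_j(Q)/2-h_j(Q).
\]
Then $|J_j|=n/2+\sum_Q h_j(Q)$ and
$2|R_i|=\sum_Q\bigl(d_i(Q)+2p_i(Q)\bigr)$. For $i\ne j$ we have
$J_j\cap R_i=\emptyset$. So Lemma~\ref{lem:cover} gives a cover of $G$ of length
\begin{align*}
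m+|J_j|+2|R_i|
&=2n+\sum_Q\bigl(d_i(Q)+d_j(Q)/2+2p_i(Q)-s_j(Q)\bigr)\\
&\le 2n+\sum_Q\bigl(2t_i(Q)+t_j(Q)+2p_i(Q)-s_j(Q)\bigr),
\end{align*}
where the inequality is~\eqref{eq:forest}. Averaging over the six ordered pairs
$(i,j)$, we find a cover of length at most $2n+\sum_Q\beta(Q)$, where
\[
\beta(Q)=\sum_{i=1}^3\left(t_i(Q)+\frac{2p_i(Q)-s_i(Q)}{3}\right).
\]

\medskip\noindent\emph{The contribution of a block.}
It remains to prove that $\beta(Q)\le b(Q)$. We drop $Q$ from the notation.

Let $Q$ be an odd circuit. Then each $d_i$ is odd, so $s_i\ge1/2$. Hence
$\beta\le 3-1/2=5/2$.

Let $Q$ be a circuit of even length $\ell$. Then $s_i\ge0$, and each forest with
$t_i=1$ has at least two ends on $Q$. Hence
$\beta\le t_1+t_2+t_3\le\min\{3,\ell/2\}$. This suffices unless $\ell=6$ and
$t_1=t_2=t_3=1$. In that case each forest has exactly two ends on $Q$, and these
are at odd distance by~\eqref{eq:hex}. The other four vertices of $Q$ can then be
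matched by two edges of $Q$, so $h_i=0$ and $s_i=1$ for every $i$. Hence
$\beta=2$.

Finally, let $Q=\{K,K'\}$ be a pair. The set $S_i$ has $d_i+2p_i$ ends on $Q$,
with an odd number on each of $K$ and $K'$. Thus $h_i\le(d_i+2p_i-2)/2$, that is,
$s_i\ge1-p_i$. It follows that
\[
\beta\le\sum_{i=1}^3(t_i+p_i)-1 .
\]
Suppose that all six numbers $t_i$ and $p_i$ equal $1$. As $Q$ has degree $6$ in
$H$, each forest has exactly two ends on $Q$, and together the forests use all
six ends. Each forest has an even number of ends on $K$. But exactly three of the
six ends are on $K$, a contradiction. So the sum is at most $5$, and
$\beta\le4$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Give weight $1/3$ to the cover from Lemma~\ref{lem:first} and weight $2/3$ to the
cover from Lemma~\ref{lem:second}. By~\eqref{eq:block}, the shorter of the two
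has length at most
\[
2n+\frac23\sum_Q\bigl(a(Q)+b(Q)\bigr)\le 2n+\frac23\cdot\frac n2
=\frac73\,n=\frac{14}{9}\,m.\qedhere
\]
\end{proof}

\subsection{Graphs with many short circuits}

Lemma~\ref{lem:cover} is also useful when $J\cap Z$ is non-empty but small. We
apply it to the three perfect matchings that Kaiser, Král', and
Norine~\cite{KKN} constructed in their work on unions of perfect matchings.

\begin{theorem}\label{thm:short}
Every bridgeless cubic graph $G$ with $m$ edges has a cycle cover of length at
most $10/7\cdot m+1/105\cdot\sum_{e\in E(G)}g(e)$.
\end{theorem}

\begin{proof}
We use Edmonds' theorem~\cite{Edmonds} in the following form. Let $x$ be a
non-negative function on the edges of a cubic graph, with sum $1$ at every vertex
and sum at least $1$ on every odd cut. Then there is a random perfect matching
that contains each edge $e$ with probability $x(e)$. Such a matching always has
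exactly one edge in an odd cut on which $x$ has sum $1$.

We choose random perfect matchings $M_1,M_2,M_3$ in turn. Given the earlier ones,
$M_k$ is chosen according to
\[
x_k(e)=\frac{k-|\{i<k: e\in M_i\}|}{2k+1}.
\]
Let us check the hypotheses. The sum at a vertex is $(3k-(k-1))/(2k+1)=1$. By
induction on $k$, each earlier matching meets a $3$-cut once, so the sum on a
$3$-cut is also $1$. Since $x_k(e)\ge1/(2k+1)$, the sum is at least $1$ on every
cut of size at least $2k+1$. Only the case of $k=3$ and a $5$-cut $C$ remains,
and there we need $|C\cap M_1|+|C\cap M_2|\le8$. If $C\subseteq M_1$, then $x_2$
has sum $1$ on $C$, so $|C\cap M_2|=1$. Otherwise $|C\cap M_1|\le3$. In both
cases the inequality holds.

The $2$-factors complementary to $M_1$ and $M_2$ are the coordinates of a flow
with set of zeros $Z=M_1\cap M_2$. Each edge lies in $Z$ with probability $1/15$
and in $Z\cap M_3$ with probability $1/105$. Lemma~\ref{lem:cover} with $J=M_3$
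gives three cycles of expected total length
\[
\left(1+\frac13+\frac2{15}-\frac4{105}\right)m=\frac{10}{7}\,m .
\]
For each uncovered edge $e\in Z\cap M_3$ we add a shortest circuit through $e$.
This increases the expected length by $1/105\cdot\sum_e g(e)$, and some outcome
has length at most the expectation.
\end{proof}

\end{document}
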